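\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Mixing Transformations of Minimal Slow Entropy}
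\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the measure-theoretic complexity, or slow entropy, of a mixing transformation can be. For the word complexity of a subshift the cutoff is known to be linear. For the isomorphism invariant of Katok--Thouvenot and Ferenczi we show that it is logarithmic:

Whenever $f(n)/\log n \to \infty$, some transformation which is mixing of all orders has complexity $o(f(n))$. It can be taken to be a homeomorphism whose topological complexity obeys the same bound.

An ergodic transformation whose complexity, for each partition and radius, is $O(\log n)$ along a subsequence is rigid.
\end{abstract}

\maketitle

\section*{Introduction}

How few essentially different orbits can a mixing transformation have? Word complexity answers this only relative to a symbolic model. The intrinsic count, due to Katok and Thouvenot \cite{KT} and Ferenczi \cite{Fer97}, is the number $K(n,\epsilon,\cP)$ of Hamming balls of radius $\epsilon$ needed to cover most of the $\cP$-names of length $n$. Its growth in $n$, over all finite partitions $\cP$ and all $\epsilon$, is the \emph{measure-theoretic complexity} or \emph{slow entropy} of the transformation.

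Ferenczi \cite{Fer97} proved that an ergodic transformation has bounded complexity exactly when it has discrete spectrum, and he gave examples of arbitrarily slow growth; see \cite{BKW} and \cite{CV} for further flexibility results. How slow entropy interacts with other spectral properties is one of the topics in the problem list of Kanigowski, Katok and Wei \cite[\S 6.1]{KKW}. Adams \cite{Ada} answered a question from that list by showing that rigidity is compatible with any subexponential growth. We consider the opposite direction: how much growth is forced by mixing, or by the absence of rigidity?

The best upper bounds we know of come from subshifts. Ferenczi \cite{Fer96} found a mixing subshift of quadratic word complexity, and Creutz, Pavlov and Rodock \cite{CPR} found subquadratic ones. Creutz \cite{Cre} then proved that mixing is possible below every superlinear bound and impossible at linear word complexity. As word complexity dominates $K$, this gives mixing transformations with $K = o(f(n))$ for any superlinear $f$. To our knowledge it has remained open whether a mixing transformation can have $K = o(n)$, and no lower bound beyond unboundedness has been available. We show that one can go exponentially lower. Here $N(n,\epsilon)$ denotes the covering number of the whole space in Bowen's metric.

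\begin{maintheorem}\label{A}
Let $f : \N \to \N$ be superlogarithmic, i.e.~$f(n)/\log n \to \infty$. There is a homeomorphism of a compact metric space, with a fully supported nonatomic invariant probability measure which is mixing of all orders, such that
\[
\frac{K(n,\epsilon,\cP)}{f(n)} \to 0 \qquad\text{and}\qquad \frac{N(n,\epsilon)}{f(n)} \to 0
\]
for every $\epsilon > 0$ and every finite measurable partition $\cP$.
\end{maintheorem}

The hypothesis on $f$ cannot be weakened:

\begin{maintheorem}\label{B}
An ergodic transformation with $\liminf_n K(n,\epsilon,\cP)/\log n < \infty$ for all $\cP$ and $\epsilon$ is rigid. If a transformation is mixing, or just mildly mixing, then $K(n,\epsilon,\cP)/\log n \to \infty$ for every nontrivial $\cP$ and all sufficiently small $\epsilon$.
\end{maintheorem}

Thus rigidity is compulsory up to order $\log n$, and mixing of all orders is possible immediately beyond it. The least slow entropy of a nonatomic mixing transformation is $0$ in the scale $n^t$ and exactly $1$ in the scale $(\log n)^t$.

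Theorem \ref{A} also gives topologically mixing homeomorphisms of zero polynomial entropy, a value which is impossible for expansive homeomorphisms of infinite spaces \cite{ACM}. So the linear cutoff of \cite{Cre} depends on expansivity. The class of systems of sub-polynomial measure complexity, for which Huang, Wang and Ye \cite{HWY} proved M\"obius disjointness, is seen to contain mixing systems. Our examples are finite dimensional, and their iterates have logarithmically growing Lipschitz constants (Corollary \ref{C:lip}). We do not claim that they are minimal or smooth.

The construction starts from the key idea of Creutz's quasi-staircases \cite{Cre}. Their defining words $B_{n+1} = \big(\prod_{i<b_n}(B_n1^{c_n+i})^{a_n}\big)B_n$ consist of a few long periodic runs, or steps. Mixing occurs because the different periods drift out of phase, while the excess complexity is governed by the number of steps, which may grow very slowly. We make two changes. First, a single orbit which visits enough steps to exhibit mixing up to time $n$ already has about $n$ distinguishable translates. We therefore split the steps among different orbits and join them only two at a time, at widely separated scales. Second, one step fades out before the next fades in, so the exact position of a junction cannot be read off.

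The periods are chosen at random, in the tradition of Ornstein's random spacers \cite{Orn} and Salem's random singular measures \cite{Sal}. Mixing assembled from almost periodic pieces with unrelated periods also appears in the work of Fayad \cite{Fay}. The proof of Theorem \ref{B} has the outline of the partial rigidity argument in \cite{Cre}: cut the space into few pieces and find a return time by pigeonhole. Our pigeonhole is a dynamical form of Dirichlet's simultaneous approximation, which yields a logarithmic threshold for sets of uniqueness in harmonic analysis \cite{Kah}.

\section{Definitions and preliminaries}

We write $\T = \R/\Z$ and $\e(x) = \exp(2\pi\sqrt{-1}\,x)$, and $\{x\}$ for the fractional part of $x$.

\subsection{Ergodic theory}

A \textbf{transformation} is an invertible measure-preserving map $T$ of a standard probability space $(X,\mu)$.

\begin{definition}
$T$ is \textbf{mixing} if $\mu(A \cap T^{-k}B) \to \mu(A)\mu(B)$ for all $A$ and $B$. It is \textbf{mixing of all orders} if $\mu(\bigcap_{i=1}^r T^{-k_i}A_i) \to \prod_{i=1}^r \mu(A_i)$ as $\min_{i \ne j}|k_i - k_j| \to \infty$, for all $r$ and all $A_1,\dots,A_r$.
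\end{definition}

\begin{definition}
$T$ is \textbf{rigid} if there are $k_i \to \infty$ with $\mu(A \triangle T^{-k_i}A) \to 0$ for all $A$. It is \textbf{mildly mixing} if $\liminf_{k\to\infty} \mu(A \triangle T^{-k}A) > 0$ whenever $0 < \mu(A) < 1$.
\end{definition}

Mixing implies mild mixing, which implies ergodicity.

\begin{theorem}[Host \cite{Host}]\label{T:host}
A mixing transformation whose spectrum is singular with respect to Lebesgue measure is mixing of all orders.
\end{theorem}

\subsection{Complexity}

Partitions are finite and measurable, and $\cP(x)$ is the cell of $\cP$ containing $x$. A partition is \textbf{nontrivial} if no cell has full measure.

\begin{definition}
The \textbf{Hamming pseudometric} of $\cP$ is
\[
d_n(x,y) = \tfrac{1}{n}\,\big|\{0 \le k < n : \cP(T^kx) \ne \cP(T^ky)\}\big|.
\]
The \textbf{measure-theoretic complexity} $K(n,\epsilon,\cP)$ is the least number of closed $d_n$-balls of radius $\epsilon$ whose union has measure at least $1-\epsilon$.
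\end{definition}

\begin{definition}
For a homeomorphism $T$ of a compact metric space $(X,\rho)$, the \textbf{topological complexity} $N(n,\delta)$ is the least size of a cover of $X$ by sets of diameter at most $\delta$ in the metric $\max_{0 \le k < n}\rho(T^kx,T^ky)$.
\end{definition}

The following comparison is standard; cf.~\cite{KT}.

\begin{lemma}\label{L:KN}
Let $\mu$ be an invariant probability measure for a homeomorphism of a compact metric space. For each $\cP$ and $\epsilon$ there is $\delta > 0$ such that $K(n,\epsilon,\cP) \le N(n,\delta)$ for all $n$.
\end{lemma}
\begin{proof}
Choose a compact subset of each cell so that their union $E$ has measure at least $1 - \epsilon^2/2$. Let $\delta$ be smaller than the distance between any two of these sets. Let $Z$ be the set of $x$ such that $T^kx \notin E$ for at most $\epsilon n/2$ values of $0 \le k < n$. Markov's inequality gives $\mu(Z) \ge 1-\epsilon$. Two points of $Z$ in the same member of a cover realizing $N(n,\delta)$ are at $d_n$-distance at most $\epsilon$.
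\end{proof}

\begin{lemma}\label{L:sing}
If $\liminf_n K(n,\epsilon,\cP)/n = 0$ for all $\cP$ and $\epsilon$, then $T$ has singular spectrum.
\end{lemma}
\begin{proof}
It suffices to show that the spectral measure $\sigma$ of an indicator $1_A$ is singular. Put $v(x) = (1_A(T^kx))_{0 \le k < n}$ and $e_\theta = (\e(k\theta))_{0 \le k < n}$, vectors in $\mathbb{C}^n$. By the definition of $\sigma$, we have $\int \|\Pi v\|^2\,d\mu = \int \|\Pi e_\theta\|^2\,d\sigma$ for every matrix $\Pi$.

Let $x_1,\dots,x_K$ be the centers of balls realizing $K = K(n,\epsilon,\{A,A^c\})$, and let $\Pi$ be the projection onto the orthogonal complement of the vectors $v(x_i)$. Then $\|\Pi v\|^2$ is at most $\epsilon n$ on these balls and at most $n$ elsewhere. So
\[
\int \|\Pi e_\theta\|^2\,d\sigma \le 2\epsilon n \qquad\text{and}\qquad \int_\T \|(I-\Pi)e_\theta\|^2\,d\theta = \operatorname{rank}(I - \Pi) \le K.
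\]
As $\|e_\theta\|^2 = n$, the set $\{\theta : \|\Pi e_\theta\|^2 \ge n/2\}$ has $\sigma$-measure at most $4\epsilon$, and its complement has Lebesgue measure at most $2K/n$. Both bounds can be made arbitrarily small.
\end{proof}

\section{Split-staircase transformations}

Fix a nondecreasing function $\psi : [1,\infty) \to [1,\infty)$ tending to infinity. Let $b_j$ be the largest power of two with
\begin{equation}\label{e:b}
b_j \le 4j\,\psi(2^{j/8})^{1/2}.
\end{equation}
Then $b_j \ge 4$, $b_j$ divides $b_{j+1}$, and $b_j/j \to \infty$. This is the number of steps that we will use at precision $2^{-j}$. The steps are labeled by the group $\Omega$ of $2$-adic integers, with Haar probability measure $d\omega$.

\subsection{The speed function}

Each label $\omega$ is given a speed $\gamma(\omega) \in [1,2]$. The speeds must occupy few intervals at every scale, yet the corresponding waves must drift out of phase. The following function will arise as the correlation, at time $k$, of a wave of frequency $\lambda u$ which runs for half of each period $Q/v$ and is restarted in every period.

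\begin{notation}
For rational $\lambda \ne 0$, $k,Q \in \N$ and $u,v \in [1,2]$, put
\[
\Phi_{\lambda,k,Q}(u,v) = \big(\tfrac12 - |z|\big)\,\e(\lambda Quz/v), \qquad\text{where } z \in [-\tfrac12,\tfrac12) \text{ and } kv/Q - z \in \Z.
\]
\end{notation}

Note that
\begin{equation}\label{e:bigQ}
\Phi_{\lambda,k,Q}(u,v) = \big(\tfrac12 - kv/Q\big)\,\e(\lambda ku) \qquad\text{when } Q > 4k.
\end{equation}

\begin{lemma}\label{L:osc}
The average of $\Phi_{\lambda,k,Q}$ over an axis-parallel square of side $\ell$ in $[1,2]^2$ has modulus at most $C|\lambda|^{-1}\big((k\ell)^{-1} + Q^{-1}\big)$, with $C$ an absolute constant.
\end{lemma}
\begin{proof}
Cut the range of $v$ at the points where $kv/Q \in \frac12\Z$. This leaves at most $2k\ell/Q + 2$ intervals. On each, the integer $c = kv/Q - z \ge 0$ is constant and $\frac12 - |z|$ is monotone.

Where $c = 0$ the phase is $\lambda ku$. Integrating in $u$ shows that this part contributes at most $(|\lambda|k\ell)^{-1}$ to the average.

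Where $c \ge 1$ the phase is $\lambda u(k - cQ/v)$, and its derivative $\lambda ucQ/v^2$ in $v$ is monotone. Since $kv/Q \le 3c/2$ and $u/v \ge 1/2$, this derivative has modulus at least $|\lambda|k/3$. By the first derivative test \cite[Ch.~VIII, \S 1.2]{Ste}, the integral in $v$ over each such interval is $O((|\lambda|k)^{-1})$. Summing over the intervals and dividing by $\ell$ gives the claim.
\end{proof}

\begin{proposition}\label{P:gamma}
There is a function $\gamma : \Omega \to [1,2]$ with the following properties:
\begin{enumerate}
\item[(i)] $|\gamma(\omega) - \gamma(\omega')| \le 2^{-j}$ whenever $\omega \equiv \omega' \pmod{b_j}$;
\item[(ii)] for each rational $\lambda$, $\gamma(\omega+1) \ne \lambda\gamma(\omega+2)$ for almost every $\omega$;
\item[(iii)] for each rational $\lambda \ne 0$, each $i \in \{1,2\}$ and each $h \in L^1(\Omega)$,
\[
\int h(\omega)\,\Phi_{\lambda,k,Q}\big(\gamma(\omega+i),\gamma(\omega)\big)\,d\omega \to 0 \qquad\text{as } \min(k,Q) \to \infty.
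\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\xi_{j,a}$, for $j \ge 1$ and $a \in \Z/b_j\Z$, be independent fair bits, and set
\[
\gamma(\omega) = 1 + \sum_{j \ge 1} 2^{-j}\,\xi_{j,\,\omega \bmod b_j}.
\]
Then (i) always holds. Since $4$ divides every $b_j$, for fixed $\omega$ the values $\gamma(\omega)$, $\gamma(\omega+1)$, $\gamma(\omega+2)$ are independent and uniform on $[1,2]$. So (ii) holds almost surely by Fubini's theorem.

As $|\Phi_{\lambda,k,Q}| \le \frac12$, it is enough to prove (iii) when $h$ is the indicator of a residue class $E$ modulo $p$, where $p \ge 4$ is a power of two. There are countably many triples $(\lambda,i,E)$, so we fix one and show that the conclusion holds almost surely. Let $M(k,Q)$ be the average of $\Phi_{\lambda,k,Q}(\gamma(\omega+i),\gamma(\omega))$ over $E$. By \eqref{e:bigQ}, $|M(k,Q) - M(k,k^2)| \le 2/k$ for $k \ge 5$ and $Q \ge k^2$. We may therefore restrict to $Q \le k^2$.

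Put $j = \lfloor \frac12\log_2 k \rfloor$, with $k$ so large that $b_j \ge p$. Condition on all the bits $\xi_{j',a}$ with $j' \le j$. Split $E$ into its $b_j/p$ residue classes modulo $b_j$, so that $M(k,Q)$ is the mean of the averages $M_a$ over these classes. Among the remaining bits, $M_a$ involves only those whose second index is $a$ or $a+i$ modulo $b_j$. All the residues $a$ that occur are congruent modulo $4$, so these sets of bits are disjoint. Hence the $M_a$ are conditionally independent.

For each $\omega$, the pair $(\gamma(\omega+i),\gamma(\omega))$ is conditionally uniform on a square of side $2^{-j} \ge k^{-1/2}$. By Lemma \ref{L:osc}, the conditional mean of each $M_a$ has modulus at most $C|\lambda|^{-1}(k^{-1/2} + Q^{-1})$. Applying Hoeffding's inequality to the real and imaginary parts gives, for $\tau > 0$,
\[
\operatorname{Prob}\Big(|M(k,Q)| > \tau + C|\lambda|^{-1}(k^{-1/2} + Q^{-1})\Big) \le 4\exp\big(-\tau^2 b_j/(2p)\big).
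\]
Since $b_j/\log k \to \infty$, the right side is summable over the pairs $(k,Q)$ with $Q \le k^2$. The Borel--Cantelli lemma, applied for each rational $\tau > 0$, completes the proof.
\end{proof}

Fix such a $\gamma$. Letting $Q \to \infty$ first in (iii), and using \eqref{e:bigQ} and the invariance of $d\omega$, we obtain
\begin{equation}\label{e:decay}
\lim_{k \to \infty}\int h(\omega)\,\e(\lambda k\gamma(\omega))\,d\omega = 0 \qquad (h \in L^1(\Omega),\ \lambda \in \mathbb{Q}\setminus\{0\}).
\end{equation}

\subsection{The construction}

Put $\eta_s = 2^{-s}/100$, $Q_1 = 1$ and $L_1 = 2\pi$. Given $L_s$, put $D_s = L_s + \eta_s^{-1}$ and choose an integer $n_s$ with
\begin{equation}\label{e:ns}
n_s \ge 2^{s+1}D_s \qquad\text{and}\qquad \psi(n_s) \ge D_s^6.
\end{equation}
Then put $Q_{s+1} = n_s^3$ and $L_{s+1} = \eta_s^{-1} + 4Q_{s+1}L_s$. The sequence $\{n_s\}$ is increasing. Every sufficiently large $n_s$ satisfies \eqref{e:ns}, because $D_s$ depends only on $n_1,\dots,n_{s-1}$.

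\begin{notation}
Let $I_1 = [0,\frac12)$ and $I_2 = [\frac12,1)$. For $i \in \{1,2\}$, write
\[
\beta_s(\omega) = \frac{\gamma(\omega)}{Q_s}, \qquad \theta_{s,i}(\omega) = \frac{\beta_s(\omega+i)}{\beta_{s+1}(\omega)}, \qquad \phi_s(t) = \min\big\{1,\ \eta_s^{-1}\dist(t,\tfrac12\Z)\big\}.
\]
We abbreviate $\theta_{s,i}(\omega)$ to $\theta_i$ when $s$ and $\omega$ are fixed.
\end{notation}

\begin{definition}
The \textbf{waves} $F_s : \Omega \times \R \to [-1,1]$ are $1$-periodic in the second variable, and are given by $F_1(\omega,t) = \cos 2\pi t$ and
\[
F_{s+1}(\omega,t) = \phi_s(t)\,F_s\big(\omega+i,\ \theta_{s,i}(\omega)\,t\big) \qquad\text{for } t \in I_i.
\]
\end{definition}

The wave $F_s(\omega,\cdot)$ is to be run at speed $\beta_s(\omega)$. One period of the wave $\omega$ at stage $s+1$ then consists of two steps: many periods of the wave $\omega+1$ of stage $s$, followed by many periods of the wave $\omega+2$. Each of the two runs at its own original speed.

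Let $T$ be the left shift on $Y = [-1,1]^\Z$. Define $R_s : \Omega\times\T \to \Omega\times\T$ and $\pi_s : \Omega \times \T \to Y$ by
\[
R_s(\omega,t) = (\omega,\ t + \beta_s(\omega)), \qquad \pi_s(\omega,t)_k = F_s(\omega,\ t + k\beta_s(\omega)).
\]
Since $T\pi_s = \pi_sR_s$, the image $\mu_s$ of $d\omega\,dt$ under $\pi_s$ is $T$-invariant. If the real numbers $t$ and $t + k\beta_{s+1}(\omega)$ both lie in $I_i$, then
\begin{equation}\label{e:step}
\pi_{s+1}(\omega,t)_k = \phi_s\big(t + k\beta_{s+1}(\omega)\big)\,\pi_s(\omega+i,\theta_it)_k.
\end{equation}

\begin{definition}
A \textbf{split-staircase transformation} is a system $(X,\mu,T)$, where $\mu$ is a weak* limit point of $\{\mu_s\}$ and $X \subseteq Y$ is the support of $\mu$.
\end{definition}

Write $\|\omega - \omega'\|_\gamma = \sup_{a \in \Z}|\gamma(\omega+a) - \gamma(\omega'+a)|$. This is unchanged when the same integer is added to $\omega$ and $\omega'$. It is at most $2^{-j}$ when $\omega \equiv \omega' \pmod{b_j}$.

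\begin{lemma}\label{L:lip}
$|F_s(\omega,t) - F_s(\omega',t')| \le L_s\big(\|\omega-\omega'\|_\gamma + |t-t'|\big)$. In particular $\pi_s$ is continuous.
\end{lemma}
\begin{proof}
This is clear for $s = 1$; assume it for $s$. We have $\theta_{s,i} \le 2Q_{s+1}$, so $F_{s+1}(\omega,\cdot)$ has Lipschitz constant at most $\eta_s^{-1} + 2Q_{s+1}L_s$ on each $I_i$. It tends to zero at the endpoints of each $I_i$, so the same constant works on $\R$. Also $|\theta_{s,i}(\omega) - \theta_{s,i}(\omega')| \le 3Q_{s+1}\|\omega-\omega'\|_\gamma$. Hence replacing $\omega$ by $\omega'$ changes $F_{s+1}$ by at most $L_s(1 + 3Q_{s+1})\|\omega-\omega'\|_\gamma$.
\end{proof}

\section{Split-staircase complexity arbitrarily close to logarithmic}

\begin{notation}
Write $\|y\|_n = \max_{|k| \le n}|y_k|$. Let $S(n,\epsilon)$ be the least size of a cover of $X$ by sets of $\|\cdot\|_n$-diameter at most $\epsilon$. Let $X_s$ be the compact set $\{a\,\pi_s(\omega,t) : a \in [0,1],\ \omega \in \Omega,\ t \in \T\}$.
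\end{notation}

We first show that, on a short window, the later stages only rescale the amplitude.

\begin{lemma}\label{L:freeze}
If $1 \le n \le n_s$, then every point of $X$ is within $\|\cdot\|_n$-distance $1/n$ of $X_s$.
\end{lemma}
\begin{proof}
Let $r \ge s$ and $y = a\,\pi_{r+1}(\omega,t)$ with $t \in I_i$. Put $\beta = \beta_{r+1}(\omega)$ and $y' = a\,\phi_r(t)\,\pi_r(\omega+i,\theta_{r,i}(\omega)t) \in X_r$. If $t + k\beta \in I_i$, then $|y_k - y'_k| \le |k|\beta/\eta_r$ by \eqref{e:step}. Otherwise a zero of $\phi_r$ lies between $t$ and $t+k\beta$, so
\[
|y_k| + |y'_k| \le \phi_r(t+k\beta) + \phi_r(t) \le |k|\beta/\eta_r.
\]
By \eqref{e:ns}, it follows that $\|y - y'\|_n \le 2n/(\eta_rn_r^3) \le 2^{-r}/n$.

Iterating, every $X_r$ with $r \ge s$ lies in the closed set of points within $1/n$ of $X_s$. That set has full measure for all these $\mu_r$. Hence it has full measure for $\mu$, and so it contains $X$.
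\end{proof}

\begin{theorem}\label{T:cx}
There is an absolute constant $C$ such that every split-staircase transformation satisfies
\[
S(n,\epsilon) \le C\epsilon^{-4}\,\psi(n)\log n \qquad\text{for all } n > n_1 \text{ and } 8/n \le \epsilon \le 1.
\]
\end{theorem}
\begin{proof}
Let $n_s < n \le n_{s+1}$ and $j = \lceil 7\log_2 n\rceil$. By \eqref{e:ns}, $L_{s+1} \le 5n^4$ and $n \ge 10$. So for $\omega \equiv \omega' \pmod{b_j}$, Lemma \ref{L:lip} gives
\[
\|\pi_{s+1}(\omega,t) - \pi_{s+1}(\omega',t)\|_n \le L_{s+1}(1+n)2^{-j} \le 1/n.
\]
Together with Lemma \ref{L:freeze}, this shows that every point of $X$ is within $2/n$ of some $a\,\pi_{s+1}(\omega,t)$ with $\omega \in \{0,1,\dots,b_j-1\}$.

Fix such an $\omega$, and put $\beta = \beta_{s+1}(\omega)$ and $\delta = \epsilon/(4D_s)$. \emph{Although $F_{s+1}$ oscillates very quickly, its orbits are determined by three phases, known to a precision which does not depend on $n_s$.} Suppose that $t,t' \in [0,1)$ and that the points
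\[
(t,\{\theta_1t\},\{\theta_2t\}) \qquad\text{and}\qquad (t',\{\theta_1t'\},\{\theta_2t'\})
\]
differ by at most $\delta$ in each coordinate. Let $k \in \Z$.

If a point of $\frac12\Z$ lies between $t+k\beta$ and $t'+k\beta$, then the $k$th coordinates of $\pi_{s+1}(\omega,t)$ and $\pi_{s+1}(\omega,t')$ have moduli summing to at most $\delta/\eta_s$. If not, then $\tau = \{t+k\beta\}$ and $\tau' = \{t'+k\beta\}$ lie in the same $I_i$, and $\tau - \tau' = t - t'$. In that case $\theta_i\tau - \theta_i\tau'$ is within $\delta$ of an integer, so by periodicity and Lemma \ref{L:lip},
\[
\big|\phi_s(\tau)F_s(\omega+i,\theta_i\tau) - \phi_s(\tau')F_s(\omega+i,\theta_i\tau')\big| \le \delta/\eta_s + L_s\delta = \epsilon/4.
\]
If also $|a - a'| \le \epsilon/4$, then in either case $\|a\,\pi_{s+1}(\omega,t) - a'\pi_{s+1}(\omega,t')\|_n \le \epsilon/2$.

Therefore the points $a\,\pi_{s+1}(\omega,t)$ fall into at most $\lceil 4/\epsilon\rceil\lceil 1/\delta\rceil^3 = O(D_s^3\epsilon^{-4})$ sets of diameter at most $\epsilon/2$. As $\omega$ ranges over $\{0,\dots,b_j-1\}$, the closed $2/n$-neighborhoods of these sets cover $X$, and they have diameter at most $\epsilon$. Finally, $D_s^3 \le \psi(n)^{1/2}$ by \eqref{e:ns}, and $b_j \le 32\,\psi(n)^{1/2}\log_2 n$ by \eqref{e:b}, since $j \le 8\log_2 n$.
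\end{proof}

\section{Mixing for split-staircase transformations}

This section shows that a suitable choice of $\{n_s\}$ gives mixing, and then deduces Theorem \ref{A}.

\begin{theorem}\label{T:mix}
The sequence $\{n_s\}$ can be chosen, subject to \eqref{e:ns}, so that $\mu_s$ converges to a nonatomic mixing measure $\mu$.
\end{theorem}

The correlations of $\mu_s$ have two parts. One comes from oscillation within each wave, and it decays because the speeds differ. The other comes from differences between the averages of the waves, and it shrinks as the waves are joined.

\begin{notation}
Let $\cG_s$ be the finite set of monomials of degree at most $s+1$ in the coordinates $y_k$ with $|k| \le s$. For a monomial $G$, suppressed from the notation, put
\[
g_s = G \circ \pi_s, \qquad h_s(\omega) = \int_\T g_s(\omega,t)\,dt, \qquad g_s^\circ = g_s - h_s,
\]
\[
V_s = \Var(h_s), \qquad c_s(k) = \langle g_s^\circ \circ R_s^k,\ g_s^\circ\rangle.
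\]
The inner product is that of $L^2(\Omega\times\T)$.
\end{notation}

Monomials are bounded by $1$ and span a dense subspace of $C(Y)$. Since $R_s$ preserves each circle $\{\omega\}\times\T$,
\begin{equation}\label{e:cov}
\Cov_{\mu_s}(G \circ T^k, G) = c_s(k) + V_s.
\end{equation}

\begin{lemma}\label{L:fixed}
For fixed $s$ and $G$, $c_s(k) \to 0$ as $k \to \infty$.
\end{lemma}
\begin{proof}
Let $a_m(\omega)$ be the Fourier coefficients of $g_s(\omega,\cdot)$. Then
\[
c_s(k) = \sum_{m \ne 0}\int |a_m(\omega)|^2\,\e\big(mk\gamma(\omega)/Q_s\big)\,d\omega.
\]
Each term tends to zero by \eqref{e:decay}, and $\sum_m\int|a_m|^2\,d\omega < \infty$.
\end{proof}

\subsection{Correlations across one stage}

Fix $n_1,\dots,n_{s-1}$ and regard $Q = Q_{s+1}$ as a large parameter. For a function $g$ on $\Omega\times\T$, define
\[
\Lambda g(\omega,t) = g(\omega+i,\theta_it) \qquad\text{for } t \in I_i.
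\]
This is the passage from stage $s$ to stage $s+1$ without the fading. The essential feature of the next lemma is that one choice of $Q$ works at all times $k$.

\begin{lemma}\label{L:join}
Let $g \in C(\Omega\times\T)$ satisfy $\int g(\omega,t)\,dt = 0$ for all $\omega$, and let $\epsilon > 0$. For all sufficiently large $Q$:
\begin{enumerate}
\item[(a)] $\big|\int_I \Lambda g(\omega,t)\,dt\big| \le \epsilon$ for every $\omega$ and every interval $I \subseteq [0,1)$;
\item[(b)] $|\langle (\Lambda g) \circ R_{s+1}^k, \Lambda g\rangle| \le |\langle g \circ R_s^k, g\rangle| + \epsilon$ for every $k \ge 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The integral of $g(\omega+i,\cdot)$ over any real interval has modulus at most $\sup|g|$, and $\theta_i \ge Q/(2Q_s)$. So the integral in (a) has modulus at most $4Q_s\sup|g|/Q$.

(b) The operator $\Lambda$ does not increase the supremum norm. By Fej\'er's theorem we may therefore assume that $g = \sum_{0<|m|\le M}a_m(\omega)\e(mt)$ with each $a_m$ continuous.

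Write $k\beta_{s+1}(\omega) \equiv z \pmod 1$ with $z \in [-\frac12,\frac12)$. The set $I_{i,i'} = \{t \in I_{i'} : \{t+z\} \in I_i\}$ is an interval on which $\{t+z\} - t$ is constant. When $i = i'$, its length is $\frac12 - |z|$ and the constant is $z$. The correlation on the left of (b) is the sum, over $i,i',m,m'$, of
\begin{equation}\label{e:terms}
\int a_m(\omega+i)\,\overline{a_{m'}(\omega+i')}\int_{I_{i,i'}}\e\big(m\theta_i\{t+z\} - m'\theta_{i'}t\big)\,dt\,d\omega.
\end{equation}

Suppose $(i,m) \ne (i',m')$. The inner integral has modulus at most $\min\{1,|m\theta_i - m'\theta_{i'}|^{-1}\}$, and
\[
m\theta_i - m'\theta_{i'} = \frac{Q}{Q_s\gamma(\omega)}\big(m\gamma(\omega+i) - m'\gamma(\omega+i')\big).
\]
The last factor is nonzero for almost every $\omega$. This is clear if $i = i'$, and it is Proposition \ref{P:gamma}(ii) otherwise. By dominated convergence, these terms tend to zero as $Q \to \infty$, uniformly in $k$.

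If $(i,m) = (i',m')$, the inner integral equals $(\frac12-|z|)\,\e(m\theta_iz)$. So the remaining terms of \eqref{e:terms} add up to
\[
\Sigma(k,Q) = \sum_{i=1}^2\sum_m\int|a_m(\omega+i)|^2\,\Phi_{m/Q_s,k,Q}\big(\gamma(\omega+i),\gamma(\omega)\big)\,d\omega.
\]
By Proposition \ref{P:gamma}(iii), there is $k_0$ such that $|\Sigma(k,Q)| \le \epsilon/2$ whenever $k,Q \ge k_0$. For each of the finitely many $k < k_0$, \eqref{e:bigQ} gives
\[
\lim_{Q\to\infty}\Sigma(k,Q) = \sum_m\int|a_m(\omega)|^2\,\e(mk\beta_s(\omega))\,d\omega = \langle g\circ R_s^k, g\rangle.
\]
Together these prove (b).
\end{proof}

\subsection{Choosing the next stage}

For a function $h$ on $\Omega$, write
\[
Ah(\omega) = \tfrac12\big(h(\omega+1) + h(\omega+2)\big), \qquad Bh(\omega) = \tfrac12\big(h(\omega+1) - h(\omega+2)\big).
\]
Then $\int Ah = \int h$ and $\|Ah\|_2^2 + \|Bh\|_2^2 = \|h\|_2^2$. Hence $\|Bh\|_2^2 = \Var(h) - \Var(Ah)$.

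\begin{proposition}\label{P:stage}
If $n_s$ is sufficiently large, then for every $G \in \cG_s$,
\begin{align}
\sup|h_{s+1} - Ah_s| &\le 11\eta_s, \label{e:means}\\
|c_{s+1}(k)| + V_{s+1} &\le |c_s(k)| + V_s + 135\eta_s \qquad\text{for all } k \ge 1. \label{e:mono}
\end{align}
\end{proposition}
\begin{proof}
Take $Q = n_s^3$ so large that $8s/Q \le \eta_s$ and that Lemma \ref{L:join} holds with $\epsilon = \eta_s$ for each of the finitely many functions $g_s^\circ$.

By \eqref{e:step}, $g_{s+1}(\omega,t) = \Lambda g_s(\omega,t)$ whenever $\dist(t,\frac12\Z) \ge \eta_s + 2s/Q$. The other $t \in \T$ form a set of measure at most $5\eta_s$, so
\begin{equation}\label{e:fade}
\int_\T|g_{s+1} - \Lambda g_s|(\omega,t)\,dt \le 10\eta_s \qquad\text{for every } \omega.
\end{equation}
Let $\chi(t)$ equal $1$ on $I_1$ and $-1$ on $I_2$. Then
\[
\Lambda g_s = Ah_s + \tilde g, \qquad\text{where}\quad \tilde g = \Lambda g_s^\circ + \chi\,Bh_s.
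\]
Integrating in $t$, and using \eqref{e:fade} and Lemma \ref{L:join}(a), gives \eqref{e:means}.

By \eqref{e:fade} and \eqref{e:means}, $\|g_{s+1}^\circ - \tilde g\|_1 \le 21\eta_s$. Both functions are bounded by $2$, so
\[
\big|c_{s+1}(k) - \langle\tilde g\circ R_{s+1}^k,\tilde g\rangle\big| \le 84\eta_s.
\]
Expand the last inner product into four terms. The correlation of $\Lambda g_s^\circ$ with itself has modulus at most $|c_s(k)| + \eta_s$, by Lemma \ref{L:join}(b). Any translate of $\chi$ is constant on each of at most three intervals partitioning $[0,1)$. So by Lemma \ref{L:join}(a), each of the two cross terms has modulus at most $3\eta_s$. The correlation of $\chi\,Bh_s$ with itself has modulus at most
\[
\|Bh_s\|_2^2 = V_s - \Var(Ah_s) \le V_s - V_{s+1} + 44\eta_s,
\]
using \eqref{e:means} again. Adding these bounds gives \eqref{e:mono}.
\end{proof}

\subsection{Proof of mixing}

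\begin{proof}[Proof of Theorem \ref{T:mix}]
Choose each $n_s$ in turn to satisfy \eqref{e:ns} and Proposition \ref{P:stage}. Let $G$ be a monomial, and let $r$ be large enough that $G \in \cG_r$. Since $\int G\,d\mu_s = \int h_s$, \eqref{e:means} shows that $\int G\,d\mu_s$ converges. Hence $\mu_s$ converges to some $\mu$.

We claim that $V_s \to 0$. The operator $A$ multiplies a character $\zeta$ of $\Omega$ by $\zeta(1)(1+\zeta(1))/2$. This has modulus less than one unless $\zeta$ is trivial, because the integers are dense in $\Omega$. So $A^nh_r \to \int h_r$ in $L^2(\Omega)$. By \eqref{e:means}, $\sup|h_s - A^{s-r}h_r| \le 22\eta_r$ for all $s \ge r$. Therefore $\limsup_s V_s^{1/2} \le 22\eta_r$, and the claim follows on letting $r \to \infty$.

Now sum \eqref{e:mono} over the stages from $r$ to $s-1$, apply \eqref{e:cov}, and let $s \to \infty$. For every $k \ge 1$ we obtain
\[
|\Cov_\mu(G\circ T^k,G)| \le |c_r(k)| + V_r + 270\eta_r.
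\]
Let $k \to \infty$, using Lemma \ref{L:fixed}, and then let $r \to \infty$. This shows that $\Cov_\mu(G\circ T^k,G) \to 0$.

Put $G_0 = G - \int G\,d\mu$. The inner products of $G_0\circ T^k$ with each fixed $G_0\circ T^l$ tend to zero, so $G_0\circ T^k \to 0$ weakly in $L^2(\mu)$. The functions $G_0$ span a dense subspace of the mean zero functions. Hence $\mu$ is mixing.

Finally, $y_0$ and $y_0^2$ belong to $\cG_1$ and have $\mu_1$-integrals $0$ and $\frac12$. By \eqref{e:means}, their $\mu$-integrals differ from these by at most $11\sum_s\eta_s = 0.11$. So $y_0$ has positive variance, and $\mu$ is not a point mass. Being mixing, it is then nonatomic.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

For $\kappa > 0$, put $w(k) = (1 + \log(1+|k|))^\kappa$. The metric
\[
\rho_\kappa(y,y') = \sup_{k\in\Z}\frac{|y_k - y'_k|}{w(k)}
\]
induces the product topology on $Y$.

\begin{proof}[Proof of Theorem \ref{A}]
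Since $f(n)/\log n \to \infty$, we can choose $\psi$ to grow so slowly that $\psi(2n)\log n = o(f(n))$ and $\psi(n) = O(\log\log n)$. Let $(X,\mu,T)$ be given by Theorem \ref{T:mix}, with the metric $\rho_\kappa$ for any $\kappa$.

Fix $0 < \delta \le 1$, and let $n$ be so large that $2/w(n) \le \delta$. If $\|y - y'\|_{2n} \le \delta$, then $\rho_\kappa(T^ky,T^ky') \le \delta$ for $0 \le k < n$. So for large $n$, Theorem \ref{T:cx} gives
\[
N(n,\delta) \le S(2n,\delta) \le C\delta^{-4}\psi(2n)\log(2n) = o(f(n)).
\]
Lemma \ref{L:KN} transfers this bound to $K(n,\epsilon,\cP)$. The bound is also $o(n)$, so the spectrum is singular by Lemma \ref{L:sing}. By Theorem \ref{T:host}, $\mu$ is mixing of all orders.
\end{proof}

The polynomial dependence on $\epsilon$ in Theorem \ref{T:cx} gives more.

\begin{corollary}\label{C:lip}
For the system just constructed and every $\kappa > 0$, the space $(X,\rho_\kappa)$ has upper box dimension at most $4 + 1/\kappa$, and $\Lip(T^n) \le (1+\log(1+|n|))^\kappa$ for all $n \in \Z$.
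\end{corollary}
\begin{proof}
The Lipschitz bound follows from $w(k+n) \le w(k)w(n)$. For small $\epsilon$, let $n = \lceil\exp((2/\epsilon)^{1/\kappa})\rceil$. Then $w(n) \ge 2/\epsilon$, so a set of $\|\cdot\|_n$-diameter at most $\epsilon$ has $\rho_\kappa$-diameter at most $\epsilon$. Theorem \ref{T:cx} covers $X$ by at most $\epsilon^{-4-1/\kappa-o(1)}$ such sets.
\end{proof}

Lower bounds for this growth in terms of the dimension are due to Fr\k{a}czek and Polterovich \cite{FP}. A power of $\log n$ is unavoidable. Indeed, if the upper box dimension is less than $d$ and $\Gamma_n = \max_{0\le k<n}\Lip(T^k)$, then $N(n,\delta) = O(\Gamma_n^d)$ for each $\delta$. By Lemma \ref{L:KN} and Theorem \ref{B}, a nonatomic mixing measure then forces $\Gamma_n/(\log n)^{1/d} \to \infty$.

\section{Non-superlogarithmic complexity implies rigidity}

Theorem \ref{B} follows from a statement about one partition and one radius. Write
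\[
\Delta_\cP(k) = \mu\{x : \cP(T^kx) \ne \cP(x)\},
\]
so that $\Delta_\cP(k) = \int d_n(x,T^kx)\,d\mu(x)$ for every $n$.

\begin{theorem}\label{T:local}
Let $T$ be ergodic. If $\liminf_n K(n,\epsilon,\cP)/\log n < \infty$, then $\liminf_{k\to\infty}\Delta_\cP(k) \le 40\epsilon$.
\end{theorem}

\subsection{Simultaneous returns}

We will follow several orbits through a finite net and ask that they all return at the same time. Ergodicity will make each orbit visit many points of the net. This is what allows an arbitrary constant in front of $\log n$.

\begin{lemma}\label{L:dirichlet}
Let $\mathcal{N}$ be a finite set and $m \ge 3$. Let $\nu_1,\dots,\nu_R : \{0,\dots,J\} \to \mathcal{N}$ have pairwise disjoint images, each of size at least $m$. If $|\mathcal{N}|(\log m)/m \le \log J$, then there are $0 \le j < j' \le J$ such that $\nu_i(j) = \nu_i(j')$ for all $i$.
\end{lemma}
\begin{proof}
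Let $k_i$ be the size of the image of $\nu_i$. As $(\log x)/x$ decreases for $x \ge 3$,
\[
\log\prod_ik_i \le \frac{\log m}{m}\sum_ik_i \le \frac{\log m}{m}|\mathcal{N}| \le \log J.
\]
So the $J+1$ tuples $(\nu_1(j),\dots,\nu_R(j))$ cannot all be distinct.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{T:local}]
We may assume $\epsilon < 1/40$. Suppose that $\Delta_\cP(k) > 40\epsilon$ for all $k \ge k_0$, where $k_0 \ge 1$, and put $U = T^{k_0}$. Let $C$ be such that $K = K(n,\epsilon,\cP) \le C\log n$ for infinitely many $n$. Fix $m \ge 3$ with $C(\log m)/(\epsilon m) \le 1/4$.

By the ergodic theorem for $T$, if $a < b$ then $d_n(U^ax,U^bx) \to \Delta_\cP(k_0(b-a))$ almost everywhere. Choose $n$ with $K \le C\log n$, and put $J = \lfloor\sqrt n\rfloor$. We take $n$ so large that $J \ge \max(m,n^{1/4})$, that $k_0J/n \le \epsilon/3$, and that
\[
Z_0 = \{x : d_n(U^ax,U^bx) > 12\epsilon \text{ for all } 0 \le a < b < m\}
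\]
has measure at least $1-\epsilon$. Shifting the time window by $k$ changes $d_n$ by at most $|k|/n$, so
\begin{equation}\label{e:iso}
|d_n(U^ax,U^ay) - d_n(x,y)| \le \epsilon/3 \qquad\text{for all } x,y \text{ and } |a| \le J.
\end{equation}

\emph{We first build a small net which captures whole orbit segments.} Among the $K$ balls realizing the complexity, discard those of measure less than $\epsilon/K$. Let $Z$ be the intersection of $Z_0$ with the union of the others, so that $\mu(Z) \ge 1-3\epsilon$. The closed $2\epsilon$-ball around any point of $Z$ has measure at least $\epsilon/K$. By \eqref{e:iso} and the invariance of $\mu$, so does the closed $3\epsilon$-ball around any point of $Z' = \bigcup_{a=0}^JU^aZ$.

Therefore a subset of $Z'$ with pairwise distances greater than $6\epsilon$ has at most $K/\epsilon$ points. Let $\mathcal{N}$ be a maximal such subset, and choose $\nu : Z' \to \mathcal{N}$ with $d_n(y,\nu(y)) \le 6\epsilon$ for all $y \in Z'$. For $x \in Z$, put
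\[
O(x) = \{\nu(U^ax) : 0 \le a \le J\}.
\]
Since $x \in Z_0$, we have $|O(x)| \ge m$.

\emph{Next we find a common return time for a set of representative orbits.} Let $x_1,\dots,x_R \in Z$ be a maximal family for which the sets $O(x_i)$ are pairwise disjoint. We have $|\mathcal{N}|(\log m)/m \le \frac14\log n \le \log J$. So Lemma \ref{L:dirichlet} gives $0 \le j < j+q \le J$ with $\nu(U^jx_i) = \nu(U^{j+q}x_i)$ for every $i$. Writing $r(y) = d_n(y,U^qy)$, we get $r(U^jx_i) \le 12\epsilon$ for every $i$. By \eqref{e:iso} and the triangle inequality,
\[
|r(U^ay) - r(y)| \le \epsilon/3 \quad\text{for } |a| \le J, \qquad\qquad r(y) \le r(y') + 2d_n(y,y') + \epsilon/3.
\]

\emph{Finally we show that this time serves for all of $Z$.} Let $x \in Z$. By maximality, $O(x)$ meets some $O(x_i)$. So $d_n(U^ax,U^bx_i) \le 12\epsilon$ for some $0 \le a,b \le J$. The two estimates above give, in turn,
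\[
r(U^bx_i) \le 12\epsilon + \epsilon/3, \qquad r(U^ax) \le 36\epsilon + 2\epsilon/3, \qquad r(x) \le 37\epsilon.
\]
Hence $\Delta_\cP(k_0q) = \int r\,d\mu \le 37\epsilon + 3\epsilon = 40\epsilon$. As $k_0q \ge k_0$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Under the first hypothesis, Theorem \ref{T:local} gives $\liminf_k\Delta_\cP(k) = 0$ for every $\cP$. Take an increasing sequence of partitions $\cP_i$ which generates the $\sigma$-algebra, and choose $k_i \ge i$ with $\Delta_{\cP_i}(k_i) < 1/i$. Then $\mu(A\triangle T^{-k_i}A) \to 0$ whenever $A$ is a union of cells of some $\cP_l$. By approximation this holds for every $A$, so $T$ is rigid.

Now let $T$ be mildly mixing, and let $A$ be a cell of $\cP$ with $0 < \mu(A) < 1$. Then
\[
\delta := \liminf_k\Delta_\cP(k) \ge \liminf_k\mu(A\triangle T^{-k}A) > 0.
\]
By Theorem \ref{T:local}, $K(n,\epsilon,\cP)/\log n \to \infty$ for every $\epsilon < \delta/40$.
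\end{proof}

\end{document}
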